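# Existence of Pole Solutions in Six Dimensions and the Mass Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that 6D Einstein gravity with a quartic Higgs potential has smooth pole (vortex) solutions which localize gravity. Without a gauge field they exist for every Higgs vacuum value and every nonzero winding number, at a tuned cosmological constant. With a U(1) gauge field they exist for every ratio of the vector and Higgs masses. The boundary condition proposed by Ichinose, in which both warp factors decay at the AdS rate $\alpha$, can be realized if and only if the winding number is nonzero and the vector mass is at least $2\alpha$. The proof uses a monotone quantity and a variational principle, with no small parameter. For the ungauged pole at weak gravity we find the cosmological constant up to a bounded factor and show that the Planck mass is exponentially large.

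## 1 Introduction

Since Kaluza and Klein, extra dimensions have usually been hidden by making them small. Randall and Sundrum [1] showed that a warp factor can hide an infinite one. With two extra dimensions their wall becomes a string-like object, or *pole*. The basic question is whether an ordinary field theory has such a solution, regular both at the core and far from it.

Ichinose [2] proposed one made of a Higgs field without winding, and derived from it a see-saw relation for the Planck mass. The conditions at infinity were imposed on a series truncated after three terms. We shall see that they cannot be met exactly.

Poles with winding have been studied by several methods. For a global vortex, Cohen and Kaplan [3] found an exponential hierarchy in a singular space-time. Gregory [4] showed that a negative cosmological constant gives a regular far field when the Higgs modulus is frozen, and matched it to the core at weak gravity. The full equations were solved numerically in [7, 8]. For a gauged vortex, the thin model of [5] was realized numerically by Giovannini, Meyer and Shaposhnikov [6]. Specially chosen potentials were treated in [9]. For the quartic potential we know of no existence proof for the full equations.

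The present work goes beyond these in four respects:

1. Existence is proved for the full equations, including strong gravity.
2. The tuned cosmological constant is shown to be the largest one that admits a pole.
3. An exact criterion decides the geometry at infinity. It reveals a gauged branch whose two warp factors decay at different rates.
4. The exponential hierarchy is proved for a nonsingular solution.

Some tools are borrowed. The first integral of Sec. 3.1 is the tension relation of [5, 6]. Our function $S$ is a superpotential in the sense of [10]. We construct it by Herglotz's variational principle, in the manner of weak KAM theory [11], and prove what we need of it. Electric analogues of the anisotropic branch occur in holographic superconductors [12].

Sec. 2 gives the model and the results. The solution is constructed in Sec. 3 and its parameters are fixed in Sec. 4. The hierarchy is treated in Sec. 5, and Sec. 6 concludes. Two technical steps are in the appendices.

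## 2 Model set-up

The action is

$$
\int d^6X\sqrt{-G}\Big(\tfrac12M^4R-|D\Phi|^2-\tfrac14F^2-V\Big),\qquad V=\frac\lambda4(|\Phi|^2-v^2)^2+\Lambda, \tag{1}
$$

where $D=\partial-igA$, $\lambda,v>0$ and $g\ge0$. Spheres have $R>0$. For $g=0$ we drop the gauge field, and (1) is the model of [2]. We set $M=1$ and write

$$
V_0=\frac{\lambda v^4}{4},\qquad m_H^2=2k^2=\lambda v^2,\qquad m_V^2=2g^2v^2,\qquad \alpha=\sqrt{-\Lambda/10}.
$$

For an integer $m\ge0$ take

$$
ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu+d\rho^2+b^2d\varphi^2,\qquad \Phi=Pe^{im\varphi},\qquad gA_\varphi=m-W, \tag{2}
$$

with $a,b,P,W$ depending on $\rho$. In the notation of [2], $a=e^{-\sigma}$ and $b=\rho e^{-\omega}$. Put

$$
H=a'/a,\quad K=b'/b,\quad J=a^4b,\quad q=W/b,\quad B=F_{\rho\varphi}/b,\quad u=v^2-P^2 .
$$

The field equations are

$$(JH)'=J\big(\tfrac14B^2-\tfrac12V\big),\tag{3a}$$

$$(JK)'=-J\big(\tfrac34B^2+\tfrac12V+2P^2q^2\big),\tag{3b}$$

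$$(JP')'=JP\big(q^2-\tfrac\lambda2u\big),\tag{3c}$$

$$B'=-4HB-2gP^2q,\qquad q'=-Kq-gB,\tag{3d}$$

$$6H^2+4HK=P'^2-P^2q^2+\tfrac12B^2-V.\tag{3e}$$

They form an autonomous polynomial system for the state $(P,P',q,B,H,K)$.

By a **pole** we mean a solution on $0\le\rho<\infty$ with two properties:

- It is smooth on the axis, with $a(0)=b'(0)=1$, $b(0)=0$ and $W(0)=m$.
- Its state has a finite limit at infinity, with $H_\infty<0$ and $K_\infty\le0$.

A pole has bounded curvature invariants and a finite Planck mass $M_{pl}^2=2\pi\int a^2b\,d\rho$. The boundary condition of [2] is the special case

$$
P\to v,\qquad \sigma'\to\alpha,\qquad\omega'\to\alpha . \tag{4}
$$

The configuration of [2] has $g=m=0$. Then (3a) and (3b) show that

$$
J(K-H)=\rho e^{-4\sigma-\omega}\big(\rho^{-1}+\sigma'-\omega'\big)
$$

is constant. It is positive on the axis, even with a conical deficit, whereas (4) makes it tend to zero. Hence the solution proposed there does not exist. The following results replace it.

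**Theorem.** *Fix $\lambda,v>0$ and $g\ge0$. There is a continuous, strictly increasing function $\beta_0(\Lambda)$, mapping $(-V_0,0)$ onto an interval $(0,\beta_c)$, with these properties.*

*(a) If $m\beta_0(\Lambda)=1$, there is a pole of winding $m$, with $0<P<v$ and $W>0$ for $\rho>0$. If $m\beta_0(\Lambda)>1$ or $\Lambda\ge0$, there is none. Thus for every integer $m>1/\beta_c$, the number $\Lambda_m=\beta_0^{-1}(1/m)$ is the largest cosmological constant admitting a pole of winding $m$.*

*(b) For $g=0$ we have $\beta_c=\infty$. For $g>0$,*

$$
v^2\min(1,m_H/m_V)\le\beta_c\le v^2\max(1,m_H/m_V).
$$

*(c) If $m_V\ge2\alpha$, the pole in (a) satisfies (4). If $m_V<2\alpha$, it has $P_\infty<v$, $q_\infty>0$ and $\omega'/\sigma'\to g^2/(g^2+q_\infty^2)$.*

*(d) Let $g=0$ and $\epsilon=m^2v^2$. There are absolute constants $c,C,\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$,*

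$$
c\le\frac{|\Lambda_m|}{V_0\,\epsilon^{3/8}e^{-1/\epsilon}}\le C,\qquad M_{pl}^2\ge c\,\frac{m^2}{k^2}\,\epsilon^{-5/8}e^{1/\epsilon}.
$$

**Corollary.** *Prescribe any $m_H>0$, $m_V\ge0$ and $\Lambda<0$. A pole of winding $m$ exists for some $v$ if and only if $m\ge1$. A pole satisfying (4) exists for some $v$ if and only if $m\ge1$ and $m_V\ge2\alpha$.*

## 3 A solution

### 3.1 Reduced equations

For $g>0$ put $\beta=B/g$. By (3), $J(K-H-\beta q)$ is constant. For a pole it vanishes at infinity, so

$$
K-H=\beta q. \tag{5}
$$

On the axis this says $m\beta(0)=1$. Together with Sec. 2, this excludes $m=0$ for all $g$. For $g=0$ and $m\ge1$ we define $\beta$ by (5).

Introduce

$$
y=3H+K,\qquad \Gamma=g^2+\tfrac34q^2,\qquad U=V+P^2q^2 .
$$

Then $4H=y-\beta q$ and $\Theta\equiv J'/J=(5y-\beta q)/4$. Equations (3) and (5) are equivalent to

$$q'=-\Gamma\beta-\tfrac14qy,\tag{6a}$$

$$y'=\beta q'-2P'^2,\tag{6b}$$

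$$P''+\Theta P'=\tfrac12\partial_PU,\tag{6c}$$

$$\beta'=-4H\beta-2P^2q,\tag{6d}$$

$$P'^2+\tfrac12\Gamma\beta^2+\tfrac14\beta qy-\tfrac58y^2=U.\tag{6e}$$

Indeed, (6) gives $(Jy)'=-2JU$ and $(J\beta q)'=-J(B^2+2P^2q^2)$, which are $3\times$(3a)$+$(3b) and (3b)$-$(3a). For a pole, the first of these gives $2U=-\Theta y<0$ at infinity. So $\Lambda<0$ is necessary.

Now define

$$
w=\Gamma^{1/6},\qquad \mu=\frac58+\frac{q^2}{32\Gamma}\in\Big[\frac58,\frac23\Big],\qquad E=P'^2+\frac{q'^2}{2\Gamma}.
$$

Eliminating $\beta$ with (6a), we find

$$
E=\mu y^2+U,\qquad (wy)'=-2wE,\qquad \Theta=\frac{w'}{w}+2\mu y. \tag{7}
$$

The construction rests on the monotonicity of $wy$.

Regard $\phi=(P,q)$ as a point of the plane, or of the half-plane $q>0$ if $g=0$, with the complete metric

$$
ds^2=4\mu\,dP^2+d\chi^2,\qquad d\chi=\sqrt{2\mu/\Gamma}\,dq .
$$

From here on $s$ is arclength in this metric. Since $d\chi/dq=\frac4{3q}(1+O(q^{-2}))$, we can normalize $\chi$ so that $e^\chi/(wq)\to1$ as $q\to\infty$. Put

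$$
Y=wy,\qquad \mathcal U=w^2U/\mu,\qquad dt=-(2\mu/w)\,d\rho ,
$$

so that $t$ increases towards the axis. Consider the system

$$\dot Y=|\dot\phi|^2=Y^2+\mathcal U,\tag{8}$$

$$\nabla_t\dot\phi=Y\dot\phi+\tfrac12\nabla\mathcal U.\tag{9}$$

Equation (8) restates the first two relations of (7). By the third, the $P$ component of (9) is (6c).

Conversely, take a solution of (8) and (9) with $q$ not constant, and define $\beta$ by (6a). Then (6b), (6c) and (6e) hold. Differentiating (6e) gives (6d) multiplied by $q'$. The solution is analytic, so (6d) holds too. It therefore suffices to solve (8) and (9).

### 3.2 A variational principle

Let $-V_0<\Lambda<0$, so that $V(0)=V_0+\Lambda>0$. In this subsection and the next, $\Lambda=0$ is also allowed if $g>0$. From

$$
U=V(0)+P^2(q^2-k^2)+\tfrac\lambda4P^4
$$

we see that $\mathcal U\ge c_0>0$ for $|q|\ge k$, and that $\inf\mathcal U=-Y_*^2$ for some finite $Y_*\ge0$.

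Call a curve $(\phi,Y)$ on $-\infty<t\le0$ *admissible* if $\phi\in H^1_{\rm loc}$, $Y$ has locally bounded variation, and

$$
Y(t_2)-Y(t_1)\ge\frac12\int_{t_1}^{t_2}\big(|\dot\phi|^2+Y^2+\mathcal U\big)\,dt\qquad(t_1<t_2). \tag{10}
$$

Let $S(\phi_1)$ be the infimum of $Y(0)$ over admissible curves with $\phi(0)=\phi_1$. Let $\Sigma$ be the strip $0\le P\le v$, $q\ge0$ (with $q>0$ if $g=0$). Appendix A proves four facts.

- **(F1)** Every admissible curve has $Y\ge-Y_*$.
- **(F2)** $S$ is finite and continuous, and $S\le-\sqrt{-\mathcal U}$ where $\mathcal U\le0$. Suppose a function $Z(s)$ along a path satisfies $Z_s>0$ and $Z_s^2\ge Z^2+\mathcal U$. If $Z\ge S$ at the start, then $Z\ge S$ throughout.
- **(F3)** $S$ is lower semicontinuous jointly in the point and the couplings.
- **(F4)** Every point of $\Sigma$ is the end of a minimizing curve in $\Sigma$. This curve solves (8) and (9), and $Y=S(\phi)$ along it.

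Whenever couplings vary, we keep either $g=0$ or $g>0$. The letters $c,C$ denote positive constants, locally uniform in the couplings.

### 3.3 The ultraviolet end

By (F1), a minimizer must visit $q<k$ in the past. Along it $dY=\sqrt{Y^2+\mathcal U}\,ds$. Hence

$$
S(P,q)\ge-Y_*+\sqrt{c_0}\,\big(\chi(q)-\chi(k)\big)\qquad(q\ge k). \tag{11}
$$

Fix $q_1>k$ for which the right side is positive. Put $r=Ye^{-\chi}$ and $\cos\theta=d\chi/ds$. On a minimizer in the region $q\ge q_1$,

$$
\frac{d\ln r}{ds}=\Big(\sqrt{1+\mathcal U/Y^2}-1\Big)+(1-\cos\theta)\ge0 . \tag{12}
$$

So $r_{\min}(q)=\min_{0\le P\le v}S(P,q)e^{-\chi(q)}$ is nondecreasing for $q\ge q_1$. We define

$$
\beta_0=\lim_{q\to\infty}r_{\min}(q)>0 .
$$

For an upper bound, apply (F2) with $Z_s=Z+\sqrt{\mathcal U}$. Start at $(P,q)\in\Sigma$, move to $(0,q)$, and then follow $P=0$ to infinity. The first piece has length at most $2P$, and on it $\sqrt{\mathcal U}\le Ce^\chi$. On the second piece $\sqrt{\mathcal U}\le Ce^\chi/q$. This gives

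$$
\beta_0\le e^{2P}S(P,q)e^{-\chi(q)}+C(P+1/q)\qquad(q\ge q_1). \tag{13}
$$

Take minimizers whose endpoints realize $r_{\min}(q)$ along a sequence $q\to\infty$. Shift time so that each passes through $q=q_1$ for the last time at $t=0$. Their data at $t=0$ are bounded, by (F4) and (8). A subsequence therefore converges to a solution of (8) and (9) in $\Sigma$, which we call the **ray**.

The ray is defined for all $t\le0$ and satisfies $Y=S(\phi)$. Its forward part has infinite length, lies in $q\ge q_1$, and has $r\le\beta_0$.

Since $d\ln Y/ds\ge1$ there, $Y\to\infty$ and hence $q\to\infty$. Then $r\ge r_{\min}(q)$ gives $r\to\beta_0$. Both terms in (12) are thus integrable in $s$. For large $q$ we have $cP^2\le\mathcal U/Y^2\le C$, so $P^2$ is integrable too.

Both $P^2$ and $\cos\theta$ have bounded $s$-derivatives. For $\cos\theta$ this follows from (9), because $|\nabla\mathcal U|/Y^2$ and the Hessian of $\chi$ are bounded. We conclude that, along the forward ray,

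$$
P\to0,\qquad\cos\theta\to1,\qquad y/q\to\beta_0,\qquad\int\frac{\mathcal U}{Y^2}\,ds<\infty. \tag{14}
$$

Appendix B shows from (14) that, if $1/\beta_0$ is an integer $m$, the ray closes smoothly on an axis with winding $m$.

### 3.4 The infrared end

Let $\Lambda<0$ and follow the ray as $t\to-\infty$. The function $Y$ is monotone and bounded there. So the ray has finite length in any region where $Y^2+\mathcal U\ge c$. In particular $q$ is bounded.

We first show that $Y$ becomes negative. Suppose $Y\ge0$ throughout. Then $U\ge0$ by (F2), and so $y^2\le\frac85E$. Also $|w'/w|\le\sqrt{E/6}$. Now (7) gives

$$
y'=-2E-yw'/w\le-E .
$$

Thus $y$ is bounded, and by (6e) so is the whole state. The range of $\rho$ is infinite, since on a finite range $w$ stays bounded below and $t$ would be finite. As $\int E\,d\rho<\infty$, we get $E\to0$.

On the limit set, then, $y=U=0$, and (6e) gives $P'=B=H=K=0$. This set is invariant under (3), which forces $V=Pq=Pu=0$. That is impossible, because $V(0)>0>\Lambda$.

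Hence $Y\le-c$ in the far past. If $g=0$, then $Y^2+\mathcal U$ is bounded below by a positive constant for small $q$, so the length argument keeps $q$ away from zero. In both cases $\phi$ stays in a compact set, $\rho\to\infty$, and $\int E\,d\rho<\infty$ by (7). The limit set is connected and consists of equilibria of (6) with $y<0$.

At such an equilibrium $U=-\mu y^2<0$, so $P\ne0$ and $q^2=\lambda u/2$. Also $\beta=-qy/4\Gamma\ge0$, so $H<0$. There are two possibilities.

*(i) $q=0$.* Then $P=v$ and $H=K=-\alpha$, which is (4).

*(ii) $q>0$.* Then (6a) and (6d) give

$$
2H^2=P^2(g^2+q^2),\qquad \frac KH=\frac{g^2}{g^2+q^2}.
$$

With $P^2=v^2(1-q^2/k^2)$, equation (6e) becomes

$$
\frac{V(0)}{P^2}-\frac{k^2}2+5g^2+\frac72q^2-\frac{g^2q^2}{4(g^2+q^2)}=0. \tag{15}
$$

On $0<q<k$ the left side increases strictly from $5g^2+\Lambda/v^2$ to infinity. So (15) has exactly one root if $m_V<2\alpha$, and none otherwise.

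The equilibria are finite in number, so the ray converges to one of them. For $m_V\ge2\alpha$ it must be (i).

For $m_V<2\alpha$, no solution with $q\not\equiv0$ can approach (i). To see this, read (3d) as a linear system for $(q,B)$. Its matrix would tend to

$$
\begin{pmatrix}\alpha&-g\\-2gv^2&4\alpha\end{pmatrix},
$$

which has two positive eigenvalues, so $(q,B)$ could not tend to zero. This proves (c). It also shows that (4) requires $m_V\ge2\alpha$ for every pole, since (4) and (3) force $q,B\to0$.

If the ray touched $P=0$ or $q=0$, it would be tangent to that line and would stay on it by uniqueness. This contradicts its behaviour at the ends. It cannot touch $P=v$, where $P''=vq^2>0$. This proves the existence statement in (a).

We note for later that $\beta>0$, because $a^4\beta$ decreases to zero by (6d).

## 4 Vacuum parameters

**No pole when $m\beta_0>1$.** Any pole satisfies (8) on an infinite past interval of $t$, since $w$ is bounded at infinity. It is therefore admissible, and $Y\ge S(|P|,q)$. At the axis $P\to0$, $q\to\infty$ and $Ye^{-\chi}\to1/m$. So (13) gives $\beta_0\le1/m$.

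**Continuity.** By (F3), $\beta_0=\sup_q r_{\min}(q)$ is lower semicontinuous in the couplings. This includes $\Lambda=0$ when $g>0$.

For the other direction, let $\Lambda<0$ and change the couplings by at most $\eta$. In the far past of the ray, $\phi$ and $\dot\phi$ are bounded and $Y\le-c$. The integrand of (10) changes there by $O(\eta)$. Replacing $Y$ by $Y+C\eta$ lowers $Y^2$ enough to compensate.

Continue this curve along the same $\phi(t)$, with equality in (10), to any fixed point of the ray. At that point $\limsup_{\eta\to0}S\le Y$. Taking the point far out, (13) and (14) give upper semicontinuity.

**Strict monotonicity.** Let $\Lambda'<\Lambda$. The ray for $\Lambda$ satisfies (10) strictly for $\Lambda'$, so $S_{\Lambda'}<Y$ on it. At a point of the forward ray choose $Z$ with $\max(S_{\Lambda'},0)<Z<Y$. Continue it by $Z_s=\sqrt{Z^2+\mathcal U}$, using the potential for $\Lambda$.

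Since $Ze^{-\chi}$ is nondecreasing, $Z\ge cY$. The gap $\Delta=\ln(Y/Z)$ obeys $\Delta_s\ge-(\mathcal U/Z^2)\Delta$. By (14) it stays above a positive constant. Now (F2) and (13) give $\beta_0(\Lambda')<\beta_0(\Lambda)$.

**The limit $\Lambda\to-V_0$.** For small $V(0)$, the function $U(P,k/2)$ has a first zero at some small $P>0$, and $S\le0$ there. Move from that point to $(0,k/2)$, and then along $P=0$. On this path $0\le U\le V(0)$. Apply (F2) with $Z(0)=0$ and $Z_s=Z+w\sqrt{V(0)/\mu}$. The result is

$$
\beta_0\le C\sqrt{V(0)}\to0. \tag{16}
$$

**The limit $\Lambda\to0$ for $g>0$.** We compare with the Bogomolny-type function $\mathcal F=\kappa wqu$, where $\kappa>0$. Direct calculation gives

$$
|\nabla\mathcal F|^2-\mathcal F^2=\frac{w^2}{\mu}\,\kappa^2\Big(P^2q^2+\frac12g^2u^2\Big). \tag{17}
$$

First take $\kappa=\min(1,m_H/m_V)$ and $\Lambda=0$. The right side of (17) is then at most $\mathcal U$. Along the ray, $\Delta=\mathcal F-Y$ therefore obeys $\dot\Delta\le\frac12(\mathcal F+Y)\Delta$.

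Suppose $\Delta(t_0)>0$. Then for all $t<t_0$ we have $0\le Y<\mathcal F$ and

$$
\mathcal F(t)\ge\Delta(t)\ge\Delta(t_0)\exp\Big(-\int_t^{t_0}\mathcal F\,dt\Big). \tag{18}
$$

On this past half, $q$ is bounded and $\int\mathcal U\,dt<\infty$ by (8). Moreover $\mathcal F\le C\mathcal U$, because $U\ge\sqrt\lambda\,uPq$ everywhere and $U\ge c$ for $P\le v/2$. So $\mathcal F$ is integrable, while (18) bounds it below by a positive constant. This is a contradiction.

Thus $Y\ge\mathcal F$ on the ray, and (14) gives $\beta_0(0)\ge\kappa v^2$. By lower semicontinuity, $\beta_c\equiv\lim_{\Lambda\uparrow0}\beta_0\ge\kappa v^2$.

Next take $\kappa=\max(1,m_H/m_V)$ and $\Lambda<0$. Now (17) is at least $\mathcal U$. The gradient lines of $\mathcal F$ satisfy $dq/dP=-u(g^2+q^2)/(Pq)$. One of them is

$$
\ln(1+q^2/g^2)=P^2-v^2-2v^2\ln(P/v),
$$

which runs from $(v,0)$ to $(0,\infty)$. Near its start $U<0$, so $S<0<\mathcal F$. Applying (F2) with $Z=\mathcal F$ gives $\beta_0\le\kappa v^2$. This proves (b) for $g>0$. The case $g=0$ is settled in Sec. 5.1.

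**Proof of the Corollary.** Necessity was shown in Secs. 3.1 and 3.4. For sufficiency, fix $m_H,m_V,\Lambda$ and let $v$ range over $(2\sqrt{-\Lambda}/m_H,\infty)$.

At the lower end $V(0)\to0$, so $\beta_0\to0$ by (16). As $v\to\infty$, we have $c_0\to\infty$ with $Y_*$ bounded, while $\chi(k)$ and $\chi(2k)$ tend to their values for $g=0$. Then (11) gives $\beta_0\ge r_{\min}(2k)\to\infty$. By continuity $\beta_0=1/m$ for some $v$, and (a) and (c) apply.

## 5 Physical constants and the see-saw relation

In this section $g=0$ and all constants $c,C$ are absolute. We have $\mu=\frac23$, $d\chi=\frac43\,d\ln q$ and $r=y/q$. Equation (8) becomes

$$
dr=\sqrt{r^2+\tfrac32U/q^2}\;ds-r\,d\chi. \tag{19}
$$

### 5.1 The cosmological constant

Put $q_0=\sqrt{-\Lambda}/v<k$, $\nu=\frac32v^2$ and $p(r)=\sqrt{r^2+\nu}-r$. Define

$$
T(r)=\int_0^r\frac{dr}{p}=\frac{r^2+r\sqrt{r^2+\nu}}{2\nu}+\frac12\operatorname{arsinh}\frac r{\sqrt\nu}.
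$$

For $r\ge v$ we have $T=r^2/\nu+\frac12\ln(r/v)+O(1)$.

*Lower bound on $\beta_0$.* Suppose $q_0\le k/4$. Minimizing over $u$ gives

$$
U\ge v^2q^2(1-\delta),\qquad\delta=\frac{q_0^2}{q^2}+\frac{q^2}{2k^2}.
$$

Here $\delta\le\frac34$ for $2q_0\le q\le k$. So $U$ can be negative only for $q<2q_0$, and $Y_*^2\le\frac32w(2q_0)^2|\Lambda|$. When the ray passes $q=2q_0$ for the last time, (F1) gives $r\ge-\sqrt\nu/2$.

After that passage, (19) gives $dr\ge0$. Where $q\le k$, it also gives $dr\ge(1-\delta)p(r)\,d\chi$, by concavity of the square root. Since $\int\delta\,d\chi\le C$ over $2q_0\le q\le k$, we obtain

$$
T(r)\ge\frac43\ln\frac{\min(q,k)}{q_0}-C. \tag{20}
$$

In particular $T(\beta_0)\ge\frac43\ln(k/q_0)-C$. Letting $\Lambda\to0$ gives $\beta_c=\infty$, which completes (b).

*Upper bound on $\beta_0$.* Start at $(v,q_0)$, where $U=0$ and so $S\le0$. Follow $P=v$ up to $q=k$. There $U\le v^2q^2$, so (F2) applies to $Z=re^\chi$ with $dr/d\chi=p(r)$ and initial value $0$. The final value $r_1$ satisfies $T(r_1)=\frac43\ln(k/q_0)$.

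Next lower $P$ linearly to zero while $\chi$ increases by one, and then follow $P=0$. On these two pieces let $r$ evolve by (19), and write $\gamma=ds/d\chi$. Then

$$
\frac{d(r^2)}{d\chi}\le(\gamma^2-1)r^2+\frac{3U}{2q^2}.
$$

On the first piece $\gamma^2-1=\frac83v^2$ and $U/q^2\le\frac32v^2$. On the second $\gamma=1$ and $U/q^2\le v^2k^2/2q^2$. Hence

$$
\beta_0^2\le e^{8v^2/3}(r_1^2+Cv^2). \tag{21}
$$

Now let $\beta_0=1/m$, with $\epsilon=m^2v^2$ small. By (21), $r_1^2\ge m^{-2}-Cv^2$, so $T(r_1)\ge T(1/m)-C$. In particular $q_0\le k/4$, and (20) applies. The two bounds combine to give

$$
\frac43\ln\frac k{q_0}=T(1/m)+O(1)=\frac2{3\epsilon}-\frac14\ln\epsilon+O(1).
$$

Since $|\Lambda|=v^2q_0^2$ and $V_0=v^2k^2/2$, this is the first part of (d).

For $m=1$ and $\lambda v^2=1$, it says that $|\Lambda|$ is of exact order $\epsilon^{11/8}e^{-1/\epsilon}$. This sharpens the estimate $\epsilon e^{-1/\epsilon}$ of [4].

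### 5.2 The Planck mass

By (20) there is an absolute $N\ge2$ with the following property. For small $\epsilon$, we have $r\ge v$ between the axis and the first radius $\rho_1$ at which $q=Nq_0$. On this interval, (6a) and (6b) give

$$
\Big(\ln\frac{a^4}{r}\Big)'=\frac{12H^2+2P'^2}{y}\ge0 .
$$

On the axis $a^4/r=m$. Therefore $a(\rho_1)^4\ge mv$, while $b(\rho_1)=m/(Nq_0)$.

Where $y<0$, the positivity of $\beta q$ gives

$$
y'=-\Theta y-2U\le-\tfrac54y^2+20\alpha^2 .
$$

So $y\ge-4\alpha$ everywhere, since otherwise $y$ would diverge at finite $\rho$. It follows that $(\ln a^2b)'=\frac34y+\frac14\beta q\ge-3\alpha$. Using $q_0=\sqrt{10}\,\alpha/v$, we get

$$
M_{pl}^2\ge\frac{2\pi}{3\alpha}\,(a^2b)(\rho_1)\ge c\,\frac{\epsilon^{3/4}}{\alpha^2}. \tag{22}
$$

Inserting the result of Sec. 5.1 completes (d). With $M$ restored,

$$
\frac{M_{pl}}{M}\ge c\,m\,\epsilon^{-5/16}e^{1/(2\epsilon)}\,\frac Mk,\qquad\epsilon=\frac{m^2v^2}{M^4}.
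$$

The see-saw relation of [2] is $M_{pl}/M\sim M/k$, so it needs a very small $k$ to explain a large Planck mass. Here the field equations make $\alpha$ exponentially smaller than $k$, and the hierarchy follows from a moderate $\epsilon$. Our lower bound has the same dependence on $\epsilon$ as the Planck mass of the singular solution [3].

## 6 Discussion and conclusion

Table 1 collects the results.

| | $m=0$ | $m\ge1,\ g=0$ | $m\ge1,\ g>0$ |
|---|---|---|---|
| Pole exists for some $\Lambda$ | never | for all $\lambda,v$ | whenever $mv^2>M^4\max(1,m_V/m_H)$ |
| Largest such $\Lambda$ | – | $\beta_0^{-1}(1/m)$ | $\beta_0^{-1}(1/m)$ |
| Geometry at infinity | – | AdS$_5\times S^1$ | locally AdS$_6$ if $m_V\ge2\alpha$, anisotropic otherwise |

*Table 1. Poles of the model (1).*

For $m_H=m_V$ the two bounds in (b) coincide. The threshold of our branch is then exactly $mv^2=M^4$, in agreement with the thin-string limit found in [6] for $m=1$. Since $|\Lambda_m|<V_0$, condition (4) holds on the whole explicit range $1/m<v^2/M^4\le10$ at these equal masses.

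Three questions are not settled here. We have not excluded further, non-minimizing poles with $m\beta_0(\Lambda)<1$. We have not studied dynamical stability, for which see [13]. Finally, $\rho=\infty$ is a horizon as in [1], and we have not examined continuation through it.

## Appendix A: The minimizing curves

Let $(\phi,Y)$ be admissible, and let $Z$ solve $\dot Z=\frac12(|\dot\phi|^2+Z^2+\mathcal U)$. By (10),

$$
(Y-Z)\exp\Big(-\frac12\int^t(Y+Z)\,dt\Big)\quad\text{is nondecreasing.} \tag{23}
$$

**(F1).** Statement (23) also holds if $\dot Z=\frac12(Z^2-Y_*^2)$. Suppose $Y(t_0)<-Y_*$, and take $Z(t_0)=Y(t_0)$. Then $Y\le Z$ in the past. But $Z$ reaches $-\infty$ in finite backward time, which is impossible.

**(F3).** Take admissible curves whose endpoints, final values and couplings converge. On any interval $[-t_0,0]$, inequality (10) and (F1) bound both $Y$ and $\int|\dot\phi|^2dt$. They also make $Y+Ct$ nondecreasing.

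The metric is complete, so a subsequence of the curves $\phi$ converges locally uniformly and weakly in $H^1_{\rm loc}$. By Helly's theorem the functions $Y$ converge pointwise along a further subsequence. Weak lower semicontinuity preserves (10). This proves (F3), and shows that the infimum $S$ is attained whenever it is finite.

**(F2).** Where $\mathcal U\le0$, the constant curve with $Y=-\sqrt{-\mathcal U}$ is admissible. Given a path and a function $Z$ as in (F2), traverse the path with speed $|\dot\phi|=Z_s$. Then

$$
\dot Z=Z_s^2\ge\tfrac12(|\dot\phi|^2+Z^2+\mathcal U).
$$

We may append this piece to a minimizer, since (10) allows upward jumps of $Y$. Hence $S\le Z$. The choice $Z_s=\sqrt{Z^2+|\mathcal U|+1}$ shows that $S$ is finite and locally Lipschitz.

**(F4).** The map $(P,q)\mapsto(\min(|P|,v),|q|)$ increases neither $|\dot\phi|$ nor $\mathcal U$. So a minimizer ending in $\Sigma$ may be taken inside $\Sigma$, and it still minimizes among all curves. By (23), equality holds in (10) and $Y=S(\phi)$ at all times. Otherwise we could lower the final value.

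Vary $\phi$ on $[t_1,t_2]$, keeping its endpoints and $Y(t_1)$ fixed. Then

$$
\delta Y(t_2)=\int_{t_1}^{t_2}\exp\Big(\int_t^{t_2}Y\Big)\Big(\dot\phi\cdot\nabla_t\delta\phi+\tfrac12\nabla\mathcal U\cdot\delta\phi\Big)dt=0 .
$$

This gives (9) weakly. Then $\ddot\phi\in L^1_{\rm loc}$, so $\phi$ is $C^1$ and hence smooth.

Rescaling the duration of the same piece gives

$$
\int_{t_1}^{t_2}\exp\Big(\int_t^{t_2}Y\Big)\big(|\dot\phi|^2-Y^2-\mathcal U\big)\,dt=0 .
$$

The interval is arbitrary, so (8) follows.

## Appendix B: Smoothness on the axis

Let $\beta_0=1/m$ with $m$ a positive integer. By (14), $\mathcal U/Y^2\to0$. Then (7) and (14) give $P'/y\to0$ and $q'/(qy)\to-1$. By (6a), $\beta q/y\to1$. Hence

$$
\beta\to1/m,\qquad H/y\to0,\qquad\Theta/y\to1,\qquad(1/q)'\to1/m .
$$

So the ray ends at a finite radius, which we take to be $\rho=0$. There $\rho q\to m$ and $\rho y\to1$. The relation $J'/J=\Theta$ gives $J=\rho^{1+o(1)}$.

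With $\tau=\ln\rho$, equation (6c) reads

$$
P_{\tau\tau}+o(1)P_\tau=(m^2+o(1))P .
$$

Since $P\to0$, the maximum principle gives $P=O(\rho^{m-\eta})$ for every small $\eta>0$.

Thus $JU$ is integrable at the axis. Near the axis $Jy>0$ and $(Jy)'=-2JU<0$, so $Jy$ has a finite positive limit. Normalize $J$ so that this limit is $1$. Then $J/\rho\to1$, $JK\to1$, and $JH,JP'\to0$. Integrating (3a)–(3c) gives

$$
H=O(\rho),\qquad JK=1+O(\rho^{2-2\eta}),\qquad P'=O(\rho^{m-1-\eta}).
$$

Normalize $a(0)=1$, and set $b=J/a^4$ and $W=bq$. Then $b'=1+O(\rho^{2-2\eta})$. Also $W=m+O(\rho^2)$, because $W'=-gbB$. There is therefore no conical deficit, and the winding number is $m$.

Finally, use isothermal coordinates, in which the transverse metric is $e^{2\psi}(dx_1^2+dx_2^2)$. The fields $\ln a,\psi,\Phi,A$ are continuous at the origin. Their first derivatives lie locally in $L^p$ for all $p<\infty$, and $A$ is divergence-free.

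Away from the origin, the flat Laplacian of each field is a smooth function of the fields and their first derivatives, at most quadratic in the derivatives. For $\psi$ this follows from (3b) and (3e), which give

$$
e^{-2\psi}(\partial_1^2+\partial_2^2)\psi=\frac{b''}{b}=6H^2-|D\Phi|^2-\frac54B^2+\frac12V .
$$

A point is removable for such equations in $W^{1,p}$ with $p>2$. Elliptic regularity gives $W^{2,p}$, and iteration gives smoothness.

## References

1. L. Randall and R. Sundrum, Phys. Rev. Lett. 83 (1999) 3370 and 4690.
2. S. Ichinose, *Pole Solution in Six Dimensions and Mass Hierarchy*, hep-th/0012255.
3. A. G. Cohen and D. B. Kaplan, Phys. Lett. B470 (1999) 52, hep-th/9910132.
4. R. Gregory, Phys. Rev. Lett. 84 (2000) 2564, hep-th/9911015.
5. T. Gherghetta and M. Shaposhnikov, Phys. Rev. Lett. 85 (2000) 240, hep-th/0004014.
6. M. Giovannini, H. Meyer and M. Shaposhnikov, Nucl. Phys. B619 (2001) 615, hep-th/0104118.
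7. B. de Carlos and J. M. Moreno, *Regular compactifications and Higgs model vortices*, hep-th/0405144.
8. K. A. Bronnikov and B. E. Meierovich, arXiv:0708.3439.
9. B. de Carlos and J. M. Moreno, hep-th/0309259; R. S. Torrealba, arXiv:0803.0313.
10. K. Skenderis and P. K. Townsend, hep-th/9909070; O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, hep-th/9909134.
11. P. Cannarsa, W. Cheng, K. Wang and J. Yan, *Herglotz' generalized variational principle and contact type Hamilton–Jacobi equations*, arXiv:1804.03411.
12. S. S. Gubser and A. Nellore, *Ground states of holographic superconductors*, arXiv:0908.1972.
13. P. Peter, C. Ringeval and J.-P. Uzan, *Stability of six-dimensional hyperstring braneworlds*, hep-th/0301172.
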